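# Limits of CAT(0) lattices without geodesic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallucci and Sambusetti described the equivariant Gromov–Hausdorff limits of uniformly cocompact lattices of geodesically complete CAT(0) spaces. We describe these limits for arbitrary proper CAT(0) spaces. The identity component of the limit group is a central extension of $\mathbb R^\ell$ by a compact connected group, and it can be non-abelian. For lattices with bounded torsion we identify the totally disconnected part of the limit, modulo a compact normal subgroup, with a completion of the approximating lattices, and we decide when it is discrete. We also prove stability of the Euclidean rank, a finiteness theorem and uniform non-amenability, assuming only bounded codiameter and a covering bound at one scale.

## 1. Introduction

A *CAT(0) lattice* $(\Gamma,X)$ is a proper CAT(0) space with a properly discontinuous, cocompact, isometric action of a group $\Gamma$. Its *free systole* is the infimum of the translation lengths of the hyperbolic elements of $\Gamma$. A subgroup is *commensurated* if it is commensurable with all its conjugates. A *flat* is a subset isometric to $\mathbb R^n$, $n\ge0$. A subset is *cobounded* if it is $r$-dense for some $r$.

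The *Euclidean rank* $e(X)$ of a complete CAT(0) space is the supremum of those $n$ for which $X$ has a cobounded closed convex subset isometric to some $\mathbb R^n\times Y$. A geodesically complete CAT(0) space has no cobounded closed convex subset other than itself. For such a space, $e(X)$ is the dimension of the maximal Euclidean factor.

We study the following situation.

> **(∗)** The $X_j$ are proper CAT(0) spaces, the groups $\Gamma_j\le\operatorname{Isom}(X_j)$ are discrete, and $\operatorname{diam}(\Gamma_j\backslash X_j)\le D$. The triples $(X_j,x_j,\Gamma_j)$ converge in the equivariant pointed Gromov–Hausdorff sense to $(X,x,G)$, with $X$ proper and $G$ closed.

### Previous results

Suppose that the $X_j$ are **geodesically complete**. The main theorem of Cavallucci and Sambusetti [CS1] then says the following.

- There is a splitting $X=\mathbb R^\ell\times Z$, and the identity component $G^\circ$ is the translation group of $\mathbb R^\ell$.
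- One has $\ell\ge1$ exactly when the free systoles tend to $0$.
- If $\ell=0$ and the actions are *nonsingular* (some point has trivial stabilizer), then $G$ is discrete and isomorphic to $\Gamma_j$ for large $j$.

For $\ell\ge1$ they show, using the groups of [LM], that $G/G^\circ$ can be non-discrete even for torsion-free $\Gamma_j$. They prove that it is discrete if the actions are nonsingular and all $\operatorname{Isom}(X_j)$ are Lie groups.

For geodesically complete, uniformly packed spaces of bounded codiameter, they also prove an entropy gap [CS1]. In the same class they prove finiteness of the set of nonsingular lattices up to isomorphism, and hence a uniform bound on the orders of their finite subgroups [CS2].

Cavallucci proved that $G/G^\circ$ is unimodular [C1] and that $e(X_j)=e(X)$ for large $j$ [C2]. He also assumes geodesic completeness, but he allows the $\Gamma_j$ to be totally disconnected and unimodular, a direction we do not pursue.

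Without geodesic completeness, the only general result I know on $G^\circ$ is that it is nilpotent when $G$ is a Lie group [BGT, W]; see also [Z].

### New results

None of the following theorems assumes geodesic completeness. They therefore apply to manifolds with convex boundary, to convex cores, and to complexes with free faces.

**Theorem A.** *Assume* (∗). *There is an integer $\ell\ge0$ with the following properties.*

**(a)** *There is a central extension $1\to K\to G^\circ\to\mathbb R^\ell\to1$ with $K$ compact and connected.*

**(b)** *The union $X_0$ of those $G^\circ$-orbits that are flats is nonempty, closed, convex and $G$-invariant. It splits $G$-invariantly as $\mathbb R^\ell\times Z$, and $G^\circ$ acts on it as the full translation group of the first factor. The totally disconnected group $G/G^\circ$ is unimodular and acts properly and cocompactly on $Z$. The space $G\backslash X$ deformation retracts onto $(G/G^\circ)\backslash Z$.*

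**(c)** *For large $j$, the group $\Gamma_j$ commensurates a subgroup isomorphic to $\mathbb Z^\ell$ and preserves a closed convex subset $\mathbb R^\ell\times Z_j\subset X_j$ together with its splitting. The free systoles tend to $0$ if $\ell\ge1$, and are bounded away from $0$ if $\ell=0$.*

**(d)** *For large $j$, $e(X_j)=e(X)$.*

If $X$ is geodesically complete, then $X_0=X$ and so $K=1$. This recovers the splitting of [CS1]. The general statement has to be different: in Section 8 we give an example in which $G^\circ$ is non-abelian, $\ell=2$, and $X$ splits off no line.

The next theorem is new even for geodesically complete spaces. The group $G/G^\circ$ has a largest compact normal subgroup $W/G^\circ$ (see Section 6). Put $\bar G=G/W$. If $X$ is geodesically complete, $\bar G$ is the image of $G$ in $\operatorname{Isom}(Z)$, and $G\backslash X=\bar G\backslash Z$. Let $\lambda:G\to O(\ell)$ be the linear part of the action on the factor $\mathbb R^\ell$.

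**Theorem B.** *Assume* (∗), *and assume that the finite subgroups of the $\Gamma_j$ have uniformly bounded order. For large $j$ there are homomorphisms $\rho_j:\Gamma_j\to\bar G$ with the following properties.*

**(a)** *Each $\rho_j$ has dense image, and the preimage of every compact open subgroup is virtually $\mathbb Z^\ell$. If $g_j\in\Gamma_j$ converge to $g\in G$, then $\rho_j(g_j)\to gW$.*

**(b)** *The following are equivalent:*

1. *$\bar G$ is discrete;*
2. *$\ker\rho_j$ is virtually $\mathbb Z^\ell$;*
3. *$\lambda(G)$ is finite.*

*These conditions hold if $\ell\le1$, and also if infinitely many $\Gamma_j$ are residually finite.*

**(c)** *Suppose that $\ell=0$, and that either the $\Gamma_j$ are torsion-free or the $X_j$ are geodesically complete. Then $G$ is discrete and isomorphic to $\Gamma_j$ for large $j$.*

Part (a) says that $\bar G$ is the Schlichting completion of $\Gamma_j$ relative to a commensurated virtually abelian subgroup of rank $\ell$. Part (b) replaces the sufficient Lie condition of [CS1] by a necessary and sufficient one. By [CS2], the torsion hypothesis holds in the nonsingular setting of [CS1]. It cannot be dropped, because of the tree lattices of Bass and Kulkarni discussed in [CS1].

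Let $\mathcal C(N)$ be the class of CAT(0) lattices with $\operatorname{diam}(\Gamma\backslash X)\le1$ in which every ball of radius $2$ is covered by $N$ balls of radius $1$. Balls are closed unless stated otherwise. After rescaling, each of the packed classes of [CS1, CS2] lies in some $\mathcal C(N)$. The class $\mathcal C(N)$ carries no bound on small-scale geometry or on dimension, and its ultralimits need not be proper.

**Theorem C.** *Fix $N$.*

**(a)** *If $(\Gamma_j,X_j)\in\mathcal C(N)$ and $X_\omega$ is an ultralimit of the $X_j$, with any base points, then $e(X_\omega)=\lim_\omega e(X_j)$.*

**(b)** *For each $T$, only finitely many isomorphism classes of groups whose finite subgroups have order at most $T$ occur in $\mathcal C(N)$.*

**(c)** *There is $R=R(N)$ such that every $(\Gamma,X)\in\mathcal C(N)$ satisfies the following alternative. Either $\Gamma$ is virtually abelian and preserves a flat, or*
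$$\big|\Omega\cdot\{g\in\Gamma: d(x,gx)\le R\}\big|\ge2|\Omega|$$
*for every $x\in X$ and every finite $\Omega\subset\Gamma$. In the second case the entropy of $X$, that is, the exponential growth rate of an orbit, is at least $(\log 2)/R$.*

### Sources of the ideas

The link between commensurated abelian subgroups and Euclidean factors is due to Caprace and Monod [CM]. Its use in collapsing, together with [BGT], is due to [CS2]. So is the idea of rescaling the collapsed directions, which [CS2] traces to Buyalo. Section 7 follows Izeki's use of harmonic maps and Busemann functions [I]; see also [HIJKW].

The main new step is in Section 3. There a commensurated subgroup is produced by a purely algebraic argument, and its invariant flat is located by counting. This replaces every use of geodesic extension.

## 2. Preliminaries

We use the following known facts. CAT(0) spaces are always complete.

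**(F1)** The nearest-point projection onto a closed convex subset is $1$-Lipschitz and commutes with isometries preserving that subset. A group with a bounded orbit has a fixed point [BH, II.2.4, II.2.8].

**(F2)** Two flats are *parallel* if their Hausdorff distance is finite. The union $\operatorname{Par}(F)$ of the flats parallel to $F$ is closed and convex. It splits as $F\times Z$, and the sets $F\times\{z\}$ are exactly these flats. An isometry taking $F$ to a parallel flat preserves $\operatorname{Par}(F)$ and acts on it factor by factor. See [KL, §2.3.3] and [BH, II.2.12–14, I.5.3]. In particular, $e(X)$ is the supremum of the dimensions of flats with cobounded parallel set.

**(F3)** In a CAT(0) lattice every element is semisimple. Every virtually solvable subgroup is finitely generated and virtually abelian, and acts cocompactly on some flat [BH, II.6.10, II.7.8, II.7.2].

**(F4)** Let $\Gamma$ act isometrically on a CAT(0) space, and suppose that the translates of the open ball of radius $\Delta$ about $o$ cover the space. Then $\Gamma$ is presented by the generating set $S=\{g:d(o,go)<2\Delta\}$ and the relations $ss'=s''$ that hold among elements of $S$ [BH, I.8.10].

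**(F5)** A *$k$-approximate subgroup* is a finite symmetric set $A\ni1$ such that $A^2$ is covered by $k$ left translates of $A$. Such a set is covered by $O_k(1)$ left cosets of a subgroup $P$ that has a finite normal subgroup with nilpotent quotient of rank and step $O_k(1)$ [BGT, Theorem 1.6]. In particular, $P$ has Hirsch length $O_k(1)$.

Write $\Sigma_r(x)=\{g\in\Gamma:d(x,gx)\le r\}$.

**Lemma 2.1.** *Let $(\Gamma,X)\in\mathcal C(N)$, let $x,y\in X$ and let $r>0$.*

1. *Every $r$-ball is covered by at most $N^r$ unit balls, and every flat has dimension at most $\log_2N$.*
2. *$\Sigma_r(x)$ is covered by at most $N^r$ left translates of $\Sigma_2(x)$. Moreover $|\Sigma_r(y)|\le N^{r+2}|\Sigma_2(x)|$.*
3. *$\Sigma_r(x)\subset\Sigma_3(x)^{\lceil r\rceil}$.*

*Proof.* (1) If unit balls cover $B(x,k)$, then the concentric $2$-balls cover $B(x,k+1)$. By induction, $B(x,k)$ is covered by $N^{k-1}$ unit balls. The covering property passes to closed convex subsets, by projecting the centres. For an $n$-flat it gives $2^n\le N$.

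(2) If $gx$ and $hx$ lie in one unit ball, then $h^{-1}g\in\Sigma_2(x)$. This gives the first claim. Some translate of $y$ is within distance $1$ of $x$, so $\Sigma_r(y)$ is conjugate to a subset of $\Sigma_{r+2}(x)$.

(3) Divide $[x,gx]$ into $\lceil r\rceil$ equal parts, and choose an orbit point within distance $1$ of each division point. ∎

**Lemma 2.2.** *Let $X$ be a CAT(0) space, not necessarily proper, with $e(X)=n<\infty$. Let $F$ be an $n$-flat with cobounded parallel set. Then every isometry of $X$ preserves $\operatorname{Par}(F)=F\times Y$ and its splitting.*

We call $F\times Y$ the *core* of $X$.

*Proof.* Let $F'$ be any flat with cobounded parallel set, and let $F''$ be parallel to $F'$. The distance to $\operatorname{Par}(F)$ is convex and bounded on $F''$, hence constant. By the sandwich lemma [BH, II.2.12], the projection $(f_1,f_2):F''\to F\times Y$ is an isometric embedding.

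The map $f_1$ sends geodesics to constant-speed geodesics, so it is affine. Hence
$$d(f_2u,f_2v)^2=|u-v|^2-|f_1u-f_1v|^2$$
is a positive semidefinite quadratic form in $u-v$. Thus $f_2(F'')$ is a flat in $Y$.

As $F''$ varies, these flats are mutually parallel, and their union is cobounded in $Y$. So $F\times f_2(F')$ has cobounded parallel set. By maximality of $n$, the flat $f_2(F')$ is a point. Therefore $F'$ lies in a bounded neighbourhood of $F$.

For an isometry $g$, apply this to $F'=gF$ and to $F'=g^{-1}F$. It follows that $gF$ is parallel to $F$, and (F2) applies. ∎

## 3. The collapsing subgroup

**Lemma 3.1.** *For each $k$ there is $C(k)$ with the following property. If a group $\Gamma$ is generated by a $k$-approximate subgroup $A$, then $A$ is covered by $C(k)$ left cosets of a finitely generated finite-by-nilpotent subgroup that is commensurated in $\Gamma$.*

*Proof.* Start with the subgroup $P$ of (F5), and suppose that $c$ left cosets of $P$ cover $A$.

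If $P\cap aPa^{-1}$ has the same Hirsch length as $P$ for every $a\in A$, then it has finite index in both $P$ and $aPa^{-1}$. Since $A$ generates $\Gamma$, the subgroup $P$ is then commensurated.

Otherwise choose $a\in A$ for which the Hirsch length drops. Since $A\subset A^2a^{-1}$, the set $A$ is covered by $kc$ sets of the form
$$gPa^{-1}=ga^{-1}(aPa^{-1}).$$
A nonempty intersection of left cosets of two subgroups is a left coset of their intersection. So $A$ is covered by $kc^2$ left cosets of $P\cap aPa^{-1}$. Replace $P$ by this subgroup and repeat. The process stops after $O_k(1)$ steps. ∎

**Lemma 3.2.** *Let $(\Gamma,X)$ be a CAT(0) lattice, generated by a $k$-approximate subgroup $A\subset\Sigma_r(x)$. There are a subgroup $P$, a $P$-invariant flat $F$ with $\dim F\le e(X)$, and a point $o\in F$ with the following properties. The group $P$ acts on $F$, with finite kernel, as a lattice of translations, and*
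$$|P\cap\Sigma_{2r}(o)|\ge|A|/C(k).$$

*Proof.* Take $P$ from Lemma 3.1. By (F3) it acts cocompactly on a flat $F$. The kernel is finite and the image is crystallographic.

A crystallographic group has no nontrivial finite normal subgroup, so the image is nilpotent. Taking iterated commutators with translations shows that every linear part is unipotent. The linear parts are also orthogonal, so they are trivial.

For $g\in\Gamma$, the group $P\cap gPg^{-1}$ acts cocompactly on both $F$ and $gF$, so these flats are parallel. Thus $\operatorname{Par}(F)$ is $\Gamma$-invariant, hence cobounded, and $\dim F\le e(X)$.

Some left coset of $P$ contains at least $|A|/C(k)$ elements of $A$. Hence $|P\cap A^2|\ge|A|/C(k)$. Let $o$ be the projection of $x$ to $F$. By (F1), $P\cap\Sigma_{2r}(x)\subset P\cap\Sigma_{2r}(o)$. ∎

We have no bound on $d(x,o)$. None is needed, because Lemma 2.1(2) compares counts at arbitrary pairs of points.

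**Proposition 3.3.** *Let $(\Gamma_j,X_j)\in\mathcal C(N)$ and $x_j\in X_j$. After passing to a subsequence, there are an integer $\ell\ge0$, an integer-valued function $\beta$, subgroups $U_j\le\Gamma_j$, $\ell$-flats $E_j$, and points $o_j\in E_j$ with $d(x_j,o_j)\le1$, such that:*

1. *$U_j$ preserves $E_j$ and acts on it, with finite kernel, as a lattice $L_j$ of translations. The successive minima of $L_j$ are at most $1$ and tend to $0$.*
2. *$\Sigma_r(o_j)$ meets at most $\beta(r)$ left cosets of $U_j$, for all $r$ and $j$.*
3. *$[U_j:U_j\cap gU_jg^{-1}]\le\beta(4)$ for every $g\in\Sigma_3(o_j)$.*

*Consequently $U_j$ is commensurated, and $\Gamma_j$ preserves $\operatorname{Par}(E_j)=E_j\times Z_j$ and its splitting.*

*Proof.* By Lemma 2.1, $\Sigma_3(x_j)$ is an $N^6$-approximate subgroup generating $\Gamma_j$. Lemma 3.2 gives $P_j$, $F_j$ and $o_j$ with
$$|P_j\cap\Sigma_6(o_j)|\ge|\Sigma_2(x_j)|/C,\qquad C=C(N^6).$$
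After conjugating by an element of $\Gamma_j$, we may assume that $d(x_j,o_j)\le1$.

A left coset of $P_j$ that meets $\Sigma_r(o_j)$ has at least $|\Sigma_2(x_j)|/C$ elements in $\Sigma_{r+6}(o_j)$. By Lemma 2.1(2), there are at most $CN^{r+8}$ such cosets.

Let $\Lambda_j$ be the translation lattice of $P_j$ in $F_j$, and take $o_j$ as origin. Pass to a subsequence on which $n=\dim F_j$ is constant, the first $\ell$ successive minima of $\Lambda_j$ tend to $0$, and the remaining ones are at least some $2s>0$. From now on we discard finitely many $j$ when needed.

Let $E_j$ be the span of independent vectors realizing the first $\ell$ minima. Put $L_j=\Lambda_j\cap E_j$, and let $U_j\le P_j$ be the preimage of $L_j$. Then (1) holds, and the covering radius $\tau_j$ of $L_j$ in $E_j$ tends to $0$.

Every vector of $\Lambda_j\setminus E_j$ has length at least $2s$. Subtracting a suitable vector of $L_j$ shows that its distance from $E_j$ is at least $2s-\tau_j\ge s$. So $\Lambda_j/L_j$ embeds in $E_j^\perp$ as an $s$-separated set. It follows that $P_j\cap\Sigma_{2r}(o_j)$ meets at most $(1+4r/s)^n$ cosets of $U_j$. This proves (2), with
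$$\beta(r)=\big\lceil CN^{r+8}(1+4r/s)^n\big\rceil.$$

For (3), note that $U_j$ is generated by the symmetric set $T_j=U_j\cap\Sigma_{3\tau_j}(o_j)$. For $\ell=0$ this is trivial, and otherwise it is the argument of Lemma 2.1(3) applied to $E_j$. Put $b=\beta(4)$, and take $j$ so large that $3b\tau_j\le1$.

Let $g\in\Sigma_3(o_j)$, and suppose that the $U_j$-orbit of $gU_j$ in $\Gamma_j/U_j$ has more than $b$ elements. The subsets $T_j^igU_j$ of this orbit increase strictly with $i$ until they fill it. So $T_j^bg$ meets more than $b$ cosets. But $T_j^bg\subset\Sigma_4(o_j)$, which contradicts (2). This proves (3).

Since $\Sigma_3(o_j)$ is symmetric and generates $\Gamma_j$, the subgroup $U_j$ is commensurated. As in Lemma 3.2, every translate of $E_j$ is then parallel to $E_j$. ∎

## 4. The Euclidean rank: proof of Theorem C(a)

Let $(X_\omega,x_\omega)=\lim_\omega(X_j,x_j)$. This is a complete CAT(0) space with the same covering property as the $X_j$. Put $n=e(X_\omega)$ and $m=\lim_\omega e(X_j)$. Both are at most $\log_2N$.

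The core of $X_j$ is $\Gamma_j$-invariant, hence $1$-dense. So the ultralimit of the cores is a $1$-dense product with a factor $\mathbb R^m$. This gives $n\ge m$.

For the converse, let $\mathbb R^n\times Y$ be the core of $X_\omega$. After moving the base points by a bounded amount, we may assume that $x_\omega=(0,y)$ lies in it.

Let $\mathbf G$ be the group of sequences $g=(g_j)$, $g_j\in\Gamma_j$, with $d(x_j,g_jx_j)$ bounded, modulo equality for $\omega$-almost every $j$. It acts on $X_\omega$ with $1$-dense orbits. By Lemma 2.2 it acts on each factor of the core. Fix $t\ge2$ and put
$$\|g\|=\max\{\,d(0,g0)/t,\ d(y,gy)\,\}.$$
This function is symmetric and subadditive.

Cover the closed convex set $B(0,3t)\times B(y,3)$ by finitely many unit balls with centres $q^i=\lim_\omega q^i_j$ in this set. Define
$$A_j=\{g\in\Gamma_j:\ gx_j\text{ or }g^{-1}x_j\text{ is within distance }2\text{ of some }q^i_j\}.$$
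Let $\mathbf A\subset\mathbf G$ be the ultraproduct of the $A_j$. Then
$$\{\|g\|\le3\}\subset\mathbf A\subset\{\|g\|\le5\}.$$
An inclusion between ultraproducts holds at almost every index. Using this, we check three properties for almost every $j$.

*(i) $\Sigma_3(x_j)\subset A_j\subset\Sigma_{8t}(x_j)$.* This follows from the last display, since $5t+5<8t$. In particular $A_j$ generates $\Gamma_j$.

*(ii) $A_j$ is a $k$-approximate subgroup, where $k=21^nN^{10}$ does not depend on $t$.* We have $\mathbf A^2x_\omega\subset B(0,10t)\times B(y,10)$. This set is covered by $k$ products of a $t$-ball with a unit ball. If $gx_\omega$ and $hx_\omega$ lie in one such product, then $\|h^{-1}g\|\le2$. So $k$ left translates of $\mathbf A$ cover $\mathbf A^2$.

*(iii) $|A_j|\ge(t/7)^n|\Sigma_2(x_j)|$.* Choose at least $(t/7)^n$ points in $B(0,t)\times\{y\}$ at mutual distances at least $7$. For each of them choose $h\in\mathbf G$ with $hx_\omega$ within distance $1$ of it. The corresponding sets $h_j\Sigma_2(x_j)$ are pairwise disjoint. They lie in $A_j$, because $t+3\le3t$.

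Apply Lemma 3.2 to $A_j$, for an index $j$ at which (i)–(iii) hold and $e(X_j)=m$. We obtain $P$, $F$ and $o$ with $\dim F\le m$. A ball of radius $16t$ in $F$ is covered by $(33t)^m$ unit balls. By Lemma 2.1(2),
$$\frac{(t/7)^n\,|\Sigma_2(x_j)|}{C(k)}\le|P\cap\Sigma_{16t}(o)|\le(33t)^m|\Sigma_2(o)|\le(33t)^mN^4\,|\Sigma_2(x_j)|.$$
Thus $(t/7)^n\le C(k)N^4(33t)^m$ for every $t\ge2$. Letting $t\to\infty$ gives $n\le m$. ∎

## 5. Proof of Theorem A

We use the standard properties of equivariant convergence [FY, §3]. Call a sequence $g_j\in\Gamma_j$ *bounded* if $d(x_j,g_jx_j)$ is bounded.

- Bounded sequences subconverge to elements of $G$. Every element of $G$ is a limit, and limits respect products and inverses.
- Any sequence of subgroups of the $\Gamma_j$ subconverges, in the same sense, to a closed subgroup of $G$.
- There are maps $\phi_j:\Sigma_{R_j}(x_j)\to G$, with $R_j\to\infty$, that change the displacement of the base point by $o(1)$. One has $g_j\to g$ if and only if $\phi_j(g_j)\to g$.

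Rescale so that $D=1$. The compact ball $B(x,4)$ is covered by some number $N$ of balls of radius $1/2$. Every $2$-ball of $X_j$ has a translate inside $B(x_j,3)$, so $(\Gamma_j,X_j)\in\mathcal C(N)$ for large $j$. Every ultralimit of $(X_j,x_j)$ is isometric to $X$. Hence Theorem C(a) gives **part (d)**.

Now pass to a subsequence as in Proposition 3.3, along which also $o_j\to o$, $E_j\to E$ and $U_j\to U$. Then $E$ is an $\ell$-flat through $o$. The closed subgroup $U$ acts on $E$ by translations. It acts transitively, because the covering radii of the $L_j$ tend to $0$. We obtain a continuous, proper, surjective homomorphism
$$\pi:U\to\mathbb R^\ell.$$

**Step 1: $U$ is open, $\pi(G^\circ)=\mathbb R^\ell$, and $U/G^\circ$ is compact.**

If finitely many elements of $G$ lie in distinct cosets of $U$, then their approximants eventually lie in distinct cosets of $U_j$. So the identity neighbourhood $\{g:d(o,go)\le1\}$ meets at most $\beta(2)$ cosets of $U$. These cosets are closed, so $U$ is open and $G^\circ\le U$.

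The subgroup $\pi(G^\circ)$ is closed, since $\pi$ is proper. The connected group $\mathbb R^\ell/\pi(G^\circ)$ is a Hausdorff quotient of the totally disconnected locally compact group $U/G^\circ$, so it is trivial. Hence $U=G^\circ\ker\pi$, and $U/G^\circ$ is compact.

Put $K=G^\circ\cap\ker\pi$. This group is compact, and $G^\circ/K\cong\mathbb R^\ell$.

**Step 2: part (a).**

The group $K/K^\circ$ is totally disconnected and normal in the connected group $G^\circ/K^\circ$, so it is central. Hence every open subgroup $K'$ of $K$ is normal in $G^\circ$. The map $G^\circ/K'\to\mathbb R^\ell$ is a connected finite covering, so $K'=K$. Thus $K$ is connected.

Let $Q_j$ be the finite kernel of $U_j\to L_j$. We may assume that $Q_j$ converges to a compact subgroup $Q\le U$. Since $[U_j,U_j]\subset Q_j$, we have $[U,U]\subset Q$.

We claim that $Q^\circ$ is abelian. This is a form of Turing's theorem [T]. The convergence gives maps $\psi_j:Q_j\to Q$ that are asymptotically multiplicative and have asymptotically dense image. Let $\sigma:Q\to\mathrm U(p)$ be a continuous representation. By Kazhdan's theorem [Ka], an $\varepsilon$-multiplicative map from a finite group to $\mathrm U(p)$ is uniformly $O(\varepsilon)$-close to a homomorphism. Applying this to $\sigma\psi_j$ shows that $\sigma(Q)$ is a Hausdorff limit of finite subgroups of $\mathrm U(p)$.

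By Jordan's theorem these finite groups have abelian subgroups of uniformly bounded index. So $\sigma(Q)$ has a closed abelian subgroup of finite index, and $\sigma(Q^\circ)$ is abelian. The claim follows from the Peter–Weyl theorem.

The commutator subgroup of $G^\circ$ is connected, so it lies in $Q^\circ$. Hence $G^\circ$ is solvable, and the compact connected solvable group $K$ is abelian. The connected group $G^\circ$ acts trivially on the discrete Pontryagin dual of $K$. Therefore $K$ is central.

**Step 3: part (b).**

If $g_j\to g$, then the parallel flats $E_j$ and $g_jE_j$ are at Hausdorff distance at most $d(o_j,g_jo_j)$. So $gE$ is parallel to $E$. Thus $G$ acts factor by factor on $\operatorname{Par}(E)=E\times\hat Z$.

The group $G^\circ$ acts on the first factor by all translations. It fixes the point $z\in\hat Z$ corresponding to $E$. Let $Z$ be the fixed set of $G^\circ$ in $\hat Z$. It is nonempty, closed and convex. It is $G$-invariant because $G^\circ$ is normal.

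Every $G^\circ$-orbit is at finite Hausdorff distance from $E=G^\circ o$. So the orbits that are flats are exactly the sets $E\times\{z'\}$ with $z'\in Z$. Hence $X_0=E\times Z$.

The action of $G/G^\circ$ on $Z$ is cocompact. It is proper, because the coset $gG^\circ$ contains an element moving $o$ by exactly $d(z,gz)$. The geodesic retraction of $X$ onto $X_0$ is $G$-equivariant. It descends to a deformation retraction of $G\backslash X$ onto $G\backslash X_0=(G/G^\circ)\backslash Z$.

For unimodularity, let $\nu_j$ be the image under $\phi_j$ of the counting measure, divided by $|\Sigma_2(x_j)|$. By Lemma 2.1(2), these measures are uniformly bounded on each compact set. They give mass at least $1$ to a fixed compact set. So they subconverge to a nonzero Radon measure $\nu$ on $G$.

Let $h_j\to h$ and $f\in C_c(G)$. Then $f(h\phi_j(g))-f(\phi_j(h_jg))\to0$ uniformly for $g\in\Sigma_r(x_j)$, for each $r$. The same holds for right multiplication. Counting measure is bi-invariant, so $\nu$ is bi-invariant and $G$ is unimodular.

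Conjugation by $G$ preserves $K$, which is the largest compact subgroup of $G^\circ$, and acts orthogonally on $G^\circ/K$. So it preserves the Haar measure of $G^\circ$. Hence $G/G^\circ$ is unimodular.

**Step 4: part (c).**

Along our subsequence, Proposition 3.3 gives the invariant set $E_j\times Z_j$. A free abelian subgroup of finite index in $U_j$ is a commensurated copy of $\mathbb Z^\ell$. If $\ell\ge1$, shortest nonzero vectors of $L_j$ give hyperbolic elements whose translation lengths tend to $0$.

If $\ell=0$, then $U_j$ fixes $o_j$. So $B(o_j,3)$ contains at most $\beta(3)$ points of the orbit $\Gamma_jo_j$. Let $g\in\Gamma_j$ be hyperbolic with translation length $\tau$. After conjugation, it has an axis passing within distance $1$ of $o_j$. The points $g^io_j$ with $0\le i\le1/\tau$ are distinct and lie in $B(o_j,3)$. Hence $\tau\ge1/\beta(3)$.

By (a), the integer $\ell$ depends only on $G$. Every subsequence has a further subsequence on which the above conclusions hold. So (c) holds for the whole sequence. ∎

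## 6. Bounded torsion: proofs of Theorems C(b) and B

**Proposition 6.1.** *In Proposition 3.3, suppose that all finite subgroups of the $\Gamma_j$ have order at most $T$. After passing to a further subsequence, there are a group $\Gamma$, a subgroup $H$, and isomorphisms $\theta_j:\Gamma\to\Gamma_j$ with $\theta_j(H)=U_j$, such that:*

1. *for each $\gamma\in\Gamma$, the sequence $\theta_j(\gamma)$ is bounded;*
2. *for each bounded sequence $g_j\in\Gamma_j$, the elements $\theta_j^{-1}(g_j)$ lie in finitely many left cosets of $H$.*

*Proof.* We first change the metric on $E_j$. Let $\lambda_j(g)$ be the linear part of the action of $g$ on the first factor of $E_j\times Z_j$. Fix a positive multiple $M$ of $\beta(4)!$ with $M\ge\ell$.

By Proposition 3.3(3), $gu^Mg^{-1}\in U_j$ whenever $u\in U_j$ and $g\in\Sigma_3(o_j)$. Therefore
$$M\lambda_j(g)L_j\subset L_j\qquad\text{for }g\in\Sigma_3(o_j).\tag{6.1}$$

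Fix $j$. Let $v_1,\dots,v_\ell\in L_j$ be independent vectors realizing the successive minima $m_1\le\dots\le m_\ell\le1$. Put $V_i=\operatorname{span}(v_1,\dots,v_i)$. Call $i$ a *break* if $i\in\{0,\ell\}$ or $m_{i+1}>Mm_i$.

At a break $0<i<\ell$, the space $V_i$ contains every lattice vector shorter than $m_{i+1}$. By (6.1), it is invariant under $\lambda_j(\Sigma_3(o_j))$, and hence under $\lambda_j(\Gamma_j)$.

For consecutive breaks $i'<i$, multiply the metric on the block $V_i\cap V_{i'}^\perp$ by $1/m_i$. This gives a $\Gamma_j$-invariant CAT(0) product metric $d'\ge d$ on $E_j\times Z_j$. We need two properties of it.

*The $d'$-covering radius of $L_j$ is at most $\ell/2$.* The components of $v_{i'+1},\dots,v_i$ in their block form a basis of the block, of $d'$-lengths at most $1$. So we can reduce any vector modulo $L_j$ block by block, starting from the top, leaving a component of $d'$-length at most $(i-i')/2$ in each block.

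*Nonzero vectors of $L_j$ have $d'$-length at least $s=M^{-\ell}/2$.* Let $v\in L_j\cap(V_i\setminus V_{i'})$. If $i'>0$, subtract an integer combination of $v_1,\dots,v_{i'}$ so that the $V_{i'}$-component has $d$-length at most $\ell m_{i'}/2\le m_{i'+1}/2$. The resulting vector has $d$-length at least $m_{i'+1}$. Its block component is that of $v$, and so has $d$-length at least $m_{i'+1}/2\ge M^{-\ell}m_i/2$. For $i'=0$ this last estimate is immediate.

By the first property, $gU_jo_j$ is $\ell$-dense in $gE_j$ for $d'$. Hence $\Gamma_jo_j$ is $(\ell+1)$-dense in $(E_j\times Z_j,d')$. Put $\Delta=\ell+2$ and
$$S_j=\{g\in\Gamma_j:d'(o_j,go_j)<2\Delta\}.$$
Since $d'\ge d$, this set meets at most $\beta(2\Delta)$ cosets of $U_j$. By the second property, each coset contains at most $T(1+8\Delta/s)^\ell$ of its elements. So $|S_j|$ is bounded independently of $j$.

Subdividing geodesics shows that $S_j\cap U_j$ generates $U_j$. It also shows that the $S_j$-word length of any $g\in\Gamma_j$ is at most $d'(o_j,go_j)+1$.

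By (F4), the triples $(\Gamma_j,S_j,S_j\cap U_j)$ fall into finitely many isomorphism classes. Pass to a subsequence lying in one class. This gives $\Gamma$, $H$ and the $\theta_j$.

Property (1) holds because $d\le d'$. For (2), the coset $g_jU_j$ contains an element whose $d'$-displacement at $o_j$ is at most $d(o_j,g_jo_j)+\ell$. This element has bounded word length. ∎

**Proof of Theorem C(b).** An infinite sequence of pairwise non-isomorphic groups would contradict Proposition 6.1. ∎

**Proof of Theorem B.** We first check that $W$ exists. A compact normal subgroup of $G/G^\circ$ has a nonempty fixed set in $Z$. This set is invariant, hence $1$-dense. So all compact normal subgroups lie in the compact set $\{g:d(z,gz)\le2\}$. They form a directed family, and the closure of their union is the largest one.

Pass to a subsequence as in Section 5 and Proposition 6.1. By a diagonal argument, we may assume that
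$$\theta(\gamma)=\lim_j\theta_j(\gamma)$$
exists for every $\gamma\in\Gamma$. Then $\theta:\Gamma\to G$ is a homomorphism with $\theta(H)\subset U$. Put $\rho(\gamma)=\theta(\gamma)W$ and $\rho_j=\rho\,\theta_j^{-1}$.

**Step 1: convergence and density.** For a finite set $\mathcal F\subset\Gamma$ containing $1$, put
$$H_{\mathcal F}=\bigcap_{\gamma\in\mathcal F}\gamma H\gamma^{-1},\qquad U_{\mathcal F}=\bigcap_{\gamma\in\mathcal F}\theta(\gamma)U\theta(\gamma)^{-1}.$$
The group $H_{\mathcal F}$ has finite index in $H$. The group $U_{\mathcal F}$ contains every subsequential limit of elements $\theta_j(b_j)$ with $b_j\in H_{\mathcal F}$. In particular it contains $\theta(H_{\mathcal F})$. We claim that
$$g_j\to g\quad\Longrightarrow\quad\theta\theta_j^{-1}(g_j)\in gU_{\mathcal F}\ \text{ for large }j.\tag{6.2}$$

By Proposition 6.1(2), every subsequence has a further subsequence on which $\theta_j^{-1}(g_j)=\gamma b_j$, with $\gamma$ fixed and $b_j\in H_{\mathcal F}$. Along it, $\theta(\gamma)^{-1}g=\lim\theta_j(b_j)\in U_{\mathcal F}$. Hence
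$$\theta(\gamma b_j)\in\theta(\gamma)U_{\mathcal F}=gU_{\mathcal F}.$$
This proves (6.2).

Taking $\mathcal F=\{1\}$ gives $G=\theta(\Gamma)U$. So $W_0=\bigcap_{\mathcal F}U_{\mathcal F}$ is the intersection of all conjugates of $U$. It is a closed normal subgroup with $G^\circ\le W_0\le U$, and hence $W_0\le W$.

By compactness of $U/G^\circ$, every identity neighbourhood in $\bar G$ contains the image of some $U_{\mathcal F}$. So (6.2) gives $\rho_j(g_j)\to gW$. All the $\rho_j$ have the same image $\rho(\Gamma)$, which is therefore dense.

**Step 2: preimages.** Suppose that $\theta(\gamma)\in U$, say $\theta(\gamma)=\lim u_j$ with $u_j\in U_j$. Then $\theta_j(\gamma)u_j^{-1}\to1$. So the coset $\theta_j(\gamma)U_j$ meets $\Sigma_1(o_j)$ for large $j$. It follows that $[\theta^{-1}(U):H]\le\beta(1)$.

The preimage in $G/G^\circ$ of a compact open subgroup of $\bar G$ is compact and open, hence commensurable with $U/G^\circ$. Its preimage in $\Gamma$ is therefore commensurable with $H$, and so is virtually $\mathbb Z^\ell$.

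**Step 3: part (a) for the whole sequence.** Call a homomorphism $f:\Gamma_j\to\bar G$ *good* if it has dense image and the preimages of compact open subgroups are virtually $\mathbb Z^\ell$. Fix a compatible metric on $\bar G$. Define the *defect* of $f$ as the maximal distance between $f(g)$ and $\phi_j(g)W$ for $g\in\Sigma_3(x_j)$.

By Steps 1 and 2, every subsequence has a further subsequence carrying good homomorphisms whose defects tend to $0$. Hence good homomorphisms exist for all large $j$, and can be chosen with defects tending to $0$. By Lemma 2.1(3), a bounded sequence is a product of a fixed number of sequences in $\Sigma_3(x_j)$. The convergence assertion in (a) follows.

**Step 4: part (b).** Let $f$ be any good homomorphism, and let $V\le\bar G$ be compact and open. The image of $f^{-1}(V)$ is dense in $V$. So $V$ is finite if and only if $\ker f$ has finite index in $f^{-1}(V)$. This proves (1)⇔(2).

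Conditions (1) and (3) concern only the limit. So we may return to the subsequence and to the homomorphism $\rho$.

Let $t_j:H\to L_j$ send $h$ to the translation vector of $\theta_j(h)$. Its kernel is the set of torsion elements of $H$, which does not depend on $j$. For $h\in H\cap\gamma^{-1}H\gamma$,
$$t_j(\gamma h\gamma^{-1})=\lambda_j(\theta_j\gamma)\,t_j(h).\tag{6.3}$$
Hence the representations $\lambda_j\theta_j$ are all equivalent to a single representation $\kappa$ of $\Gamma$ on $(H/\text{torsion})\otimes\mathbb R$.

Passing to the limit, $\lambda\theta$ has the same character as $\kappa$. An element of $O(\ell)$ is trivial exactly when its trace is $\ell$, so $\ker(\lambda\theta)=\ker\kappa$. Since $G=\theta(\Gamma)U$ and $\lambda(U)=1$, we obtain
$$\lambda(G)\cong\kappa(\Gamma).$$

*(2)⇒(3).* By (2) and Step 2, $\ker\rho$ is commensurable with $H$. It is finitely generated, so it has a characteristic subgroup $B$ of finite index contained in $H$. Then $B$ is normal in $\Gamma$. By (6.3), the orthogonal group $\lambda_j(\Gamma_j)$ preserves the lattice $t_j(B)$. So it is finite.

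*(3)⇒(2).* The group $\Gamma_0=\ker\kappa$ has finite index in $\Gamma$, so it is finitely generated. Let $H_0\le H$ be free abelian of finite index. The map $t_j$ is injective on $H_0$. By (6.3), each $\gamma\in\Gamma_0$ centralizes $H_0\cap\gamma^{-1}H_0\gamma$.

Intersecting over a finite generating set of $\Gamma_0$ gives a finite-index subgroup of $H$ centralized by $\Gamma_0$. It has finitely many conjugates in $\Gamma$, all commensurable with $H$. Their intersection $B$ is normal in $\Gamma$ and has finite index in $H$. Then $B\subset H_{\mathcal F}$ for every $\mathcal F$, so $\theta(B)\subset W_0$ and $B\subset\ker\rho$. This gives (2).

If $\ell\le1$, then $O(\ell)$ is finite and (3) holds.

If infinitely many $\Gamma_j$ are residually finite, we may assume that $\Gamma$ is. The closure of $H_0$ in the profinite topology of $\Gamma$ is then abelian, commensurated and separable. It is finitely generated by (F3). A separable commensurated subgroup of a finitely generated group contains, with finite index, a normal subgroup of the whole group [CKRW]. Let $B$ be such a normal subgroup; we may take it free abelian. By [BH, II.7.1(5)], a finite-index subgroup of $\Gamma$ centralizes $B$. Since $B\cap H_0$ has finite index in $H$, equation (6.3) shows that $\kappa(\Gamma)$ is finite.

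**Step 5: part (c).** Let $\ell=0$. If the $\Gamma_j$ are torsion-free, then $U_j=1$, so the open subgroup $U$ is trivial. Thus $G=\theta(\Gamma)$ is discrete. By Step 2 the kernel of $\theta$ is finite, hence trivial. This applies to a subsequence of every subsequence, so $\Gamma_j\cong G$ for large $j$.

If the $X_j$ are geodesically complete, so is $X$. The compact normal subgroup $W\le G$ and the finite normal subgroups $\ker\rho_j\le\Gamma_j$ have cobounded closed convex fixed sets. They are therefore trivial. By (b), $G=\bar G$ is discrete, and so $\rho_j$ is an isomorphism. ∎

## 7. Uniform non-amenability: proof of Theorem C(c)

The core $\mathbb R^n\times Y$ of $X$, where $n=e(X)$, is invariant and $1$-dense. With the induced action it belongs to $\mathcal C(N)$, and it has Euclidean rank $n$. At the cost of increasing $R$ by $2$, we may assume that $X=\mathbb R^n\times Y$.

If $Y$ is bounded, then $\Gamma$ fixes a point of $Y$ and so preserves a flat. It is then virtually abelian, by Bieberbach's theorem and (F3). Assume from now on that $Y$ is unbounded. Since $Y$ is proper, $\partial Y\neq\emptyset$.

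**Step 1: a good base point and measure.** By Lemma 2.1, the series
$$\Phi(x)=\sum_{g\in\Gamma}e^{-d(x,gx)^2}$$
converges locally uniformly. The function $\Phi$ is $\Gamma$-invariant, so it attains its maximum at some point $o=(o',y)$. Put $|g|=d(o,go)$ and
$$\mu(g)=e^{-|g|^2}/\Phi(o).$$
This is a symmetric probability measure on $\Gamma$. There is $C_1=C_1(N)\ge1$ such that
$$\sum_g\mu(g)e^{2|g|}\le C_1\tag{7.1}$$
and
$$\mu\{g:d(gy,q)\le3\}\ge e^{-(d(y,q)+3)^2}/C_1\qquad\text{for all }q\in Y.\tag{7.2}$$

To see this, put $v=|\Sigma_2(o)|$. Then $|\Sigma_r(o)|\le N^rv$, so $e^{-4}v\le\Phi(o)\le O_N(v)$, and (7.1) follows. For (7.2), choose $h$ with $d(ho,(o',q))\le1$, and sum $\mu$ over the $v$ elements of $h\Sigma_2(o)$.

Convexity of $s\mapsto e^{-s}$ gives, for every $x\in X$,
$$0\ge\Phi(x)-\Phi(o)\ge-\Phi(o)\sum_g\mu(g)\big(d(x,gx)^2-|g|^2\big).$$
So $o$ minimizes $\sum_g\mu(g)d(x,gx)^2$. The action splits, so $y$ minimizes the energy
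$$\mathcal E(w)=\sum_g\mu(g)\,d(w,gw)^2\qquad(w\in Y).$$

**Step 2: Busemann functions.** Let $\xi\in\partial Y$, and let $c$ be the ray from $y$ to $\xi$. For $w\in Y$ put
$$b_\xi(w)=\lim_{t\to\infty}\big(d(w,c(t))-t\big),\qquad p_\xi(w)=d(y,w)\cos\angle_y(\xi,w),$$
with $p_\xi(y)=0$. Put $\delta_\xi=b_\xi+p_\xi$.

The CAT(0) law of cosines gives $d(w,c(t))\ge t-p_\xi(w)$. Hence $\delta_\xi\ge0$. Let $\sigma:[0,1]\to Y$ be the geodesic from $y$ to $w$. We have $p_\xi(\sigma(s))=s\,p_\xi(w)$, and $b_\xi$ is convex. Therefore
$$s\,b_\xi(w)-\delta_\xi(w)\le b_\xi(\sigma(s))\le s\,b_\xi(w).\tag{7.3}$$

Suppose that $gy\ne y$, and let $m$ be the midpoint of $[y,gy]$. Then
$$d(c(t),gc(t))\le d(c(t),m)+d(c(t),g^{-1}m),$$
with equality at $t=0$. By the first variation formula [BH, II.3.6], the right derivative of $d(c(t),gc(t))^2$ at $0$ is at most $-2p_\xi(gy)-2p_\xi(g^{-1}y)$. This bound also holds when $gy=y$.

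By (7.1) we may differentiate $\mathcal E(c(t))$ term by term. Minimality of $y$ and symmetry of $\mu$ give $\sum_g\mu(g)p_\xi(gy)\le0$. Hence
$$\sum_g\mu(g)\,b_\xi(gy)\ge\sum_g\mu(g)\,\delta_\xi(gy).\tag{7.4}$$

**Step 3: the right side of (7.4) is at least some $\delta=\delta(N)>0$.**

Suppose not. Then there are data $X_j=\mathbb R^n\times Y_j$, $y_j$, $\mu_j$, $\xi_j$, $c_j$ as above, with $n=e(X_j)$ fixed, for which the right sides $\varepsilon_j$ tend to $0$. Choose $T_j\to\infty$ so slowly that
$$\eta_j=C_1\varepsilon_j\,e^{(2T_j+3)^2}\to0.$$
By (7.2), every point of $B(y_j,2T_j)$ is within distance $3$ of a point $w$ with $\delta_{\xi_j}(w)\le\eta_j$.

Let $Y_\omega=\lim_\omega(Y_j,c_j(T_j))$. The rays $c_j$ converge to a line $c_\omega$. The functions $b_{\xi_j}+T_j$ converge to a $1$-Lipschitz function $b$. The points $w=\lim_\omega w_j$ with $\delta_{\xi_j}(w_j)\le\eta_j$ form a $3$-dense subset of $Y_\omega$. Fix such a point. We have
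$$d(y_j,w_j)=T_j+O(1),\qquad b_{\xi_j}(w_j)=-T_j+O(1).$$

By (7.3), the segments $[w_j,y_j]$ converge to a ray from $w$ along which $b$ has slope $+1$. The rays $[w_j,\xi_j)$ converge to a ray from $w$ along which $b$ has slope $-1$. Since $b$ is $1$-Lipschitz, these two rays form a geodesic line.

By convexity of the metric, this line stays within bounded distance of $c_\omega$, so it is parallel to $c_\omega$. Thus $\operatorname{Par}(c_\omega)$ is $3$-dense in $Y_\omega$. This gives $e(\mathbb R^n\times Y_\omega)\ge n+1$, contradicting Theorem C(a).

**Step 4: a spectral gap.** We may assume that $\delta\le1$. Put $s=\delta/(2C_1)$ and $\epsilon=\delta^2/(4C_1)$. Fix $\xi\in\partial Y$, and define
$$u(g)=e^{-s\,b_\xi(gy)},\qquad(\mathsf Mf)(g)=\sum_h\mu(h)f(gh).$$

We have $b_\xi(ghy)-b_\xi(gy)=b_{g^{-1}\xi}(hy)$, and this number has absolute value at most $|h|$. Also $e^{-sa}\le1-sa+s^2e^{2|a|}$ for all real $a$. By (7.1), (7.4) and Step 3,
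$$\mathsf Mu\le(1-s\delta+C_1s^2)\,u=(1-\epsilon)\,u.$$
The kernel of $\mathsf M$ is symmetric and nonnegative, and $u>0$. So the Schur test gives $\|\mathsf M\|\le1-\epsilon$ on $\ell^2(\Gamma)$.

By (7.1), there is $r=r(N)$ with $\mu(\Sigma_r(o))\ge1-\epsilon/2$. For finite $\Omega$, put $\Omega'=\Omega\,\Sigma_r(o)$. Then
$$(1-\epsilon/2)\,|\Omega|\le\langle\mathsf M1_{\Omega'},1_\Omega\rangle\le(1-\epsilon)\sqrt{|\Omega|\,|\Omega'|}.$$
Hence $|\Omega'|\ge(1+\epsilon)|\Omega|$. Iterating $k$ times, where $(1+\epsilon)^k\ge2$, gives $|\Omega\,\Sigma_{kr}(o)|\ge2|\Omega|$.

Every point of $\Gamma o$ maximizes $\Phi$. So we may choose $o$ within distance $1$ of any given $x$, and then $\Sigma_{kr}(o)\subset\Sigma_{kr+2}(x)$. This proves the inequality in Theorem C(c). It implies $|\Sigma_{iR}(x)|\ge2^i$ for all $i$, which gives the entropy bound. ∎

## 8. A non-abelian limit

We use a connection metric in the spirit of Anderson [A]. On $\mathbb R^2\times\mathbb R^2$, take Cartesian coordinates $(x,y)$ on the first factor and polar coordinates $(r,\vartheta)$ on the second. Consider the smooth complete metric
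$$dr^2+\cosh^2r\,(dx^2+dy^2)+\sinh^2r\,\big(d\vartheta+\tfrac12x\,dy\big)^2.$$

For $r>0$, use the orthonormal coframe
$$e^0=dr,\quad e^1=\cosh r\,dx,\quad e^2=\cosh r\,dy,\quad e^3=\sinh r\,\big(d\vartheta+\tfrac12x\,dy\big),$$
and put
$$a=\frac{\sinh r}{4\cosh^2r},\qquad m=a(\coth r-\tanh r)=\frac1{4\cosh^3r}.$$

On a level set of $r$ we have $de^3=2a\,e^1\wedge e^2$. So the level set carries a Heisenberg metric, with curvatures $-3a^2,a^2,a^2$ in the planes $12,13,23$. Its shape operator is $\operatorname{diag}(\tanh r,\tanh r,\coth r)$. The Gauss, Codazzi and Riccati equations give
$$K_{01}=K_{02}=K_{03}=-1,\qquad K_{13}=K_{23}=a^2-1,\qquad K_{12}=-3a^2-\tanh^2r.$$
Up to symmetries, the only other nonzero curvature components satisfy
$$|R_{0123}|=|R_{0231}|=m,\qquad|R_{0312}|=2m.$$

Let $w$ be a unit decomposable bivector. The Plücker relation gives $|w_{03}w_{12}|\le|w_{01}w_{23}|+|w_{02}w_{13}|$. So the sectional curvature of $w$ is at most
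$$(a^2-1+3m)\,(w_{01}^2+w_{02}^2+w_{13}^2+w_{23}^2).$$
This is nonpositive, because $a,m\le1/4$. We therefore have a Hadamard manifold, and the formulas above show that its Ricci tensor is negative definite.

The set $\{r=0\}$ is the fixed set of the rotations in $\vartheta$, and it is a flat. Its neighbourhood $X=\{r\le1\}$ is convex, so it is a proper CAT(0) space. Since the Ricci tensor is negative definite, $X$ splits off no line.

The maps
$$(x,y,r,\vartheta)\longmapsto\big(x+p,\ y+q,\ r,\ \vartheta-\tfrac12py+t\big),\qquad(p,q,t)\in\mathbb R^2\times\mathbb R/2\pi\mathbb Z,$$
form a closed, connected, cocompact group $G$ of isometries of $X$. The group law is
$$(p,q,t)(p',q',t')=\big(p+p',\ q+q',\ t+t'-\tfrac12pq'\big),$$
so $G$ is not abelian. The discrete subgroups
$$\Gamma_j=\Big\{(p,q,t):\ p\in\tfrac{4\pi}{j}\mathbb Z,\ \ q\in\tfrac1j\mathbb Z,\ \ t\in\tfrac{2\pi}{j^2}\mathbb Z\Big\}$$
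have uniformly bounded codiameter and converge to $G$.

Here $\ell=2$, the group $K$ is a circle, and $X_0=\{r=0\}\neq X$. So in Theorem A the central extension need not be a direct product, and the splitting of $X_0$ need not extend to $X$.
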